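\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\CNC}{\textsc{Critical Node Cut}}
\newcommand{\fes}{\mathrm{fes}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\pairs}{\mathrm{pairs}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\cand}{\mathrm{cand}}
\newcommand{\bO}{\mathcal{O}}

\title{A Dichotomy for Parameterized Critical Node Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\CNC{} (CNC) is the problem of deleting at most $k$ vertices from a graph so that at most $x$ pairs of vertices stay connected. Knop, Melissinos, and Vasilakis~[SWAT~'26] proved it W[1]-hard for the parameter $k+\fes+\Delta+\pw$, where $\fes$ is the feedback edge set number, $\Delta$ the maximum degree, and $\pw$ the pathwidth. We determine exactly which further parameters $p$ can be added to their theorem, among all parameters that are monotone under topological minors. Let $W_{r,\ell}$ be the wall of height $r$ with every edge subdivided $\ell$ times and a leaf attached to every subdivision vertex. First, if $p(W_{r,\ell})$ is bounded in $\ell$ for every $r$, then CNC is W[1]-hard for $k+\fes+\Delta+\pw+p$, even on planar graphs of maximum degree three. Second, for every other $p$ the problem is fixed-parameter tractable already for each of $k+p$, $\fes+p$, and $\Delta+p$. In particular, CNC is fixed-parameter tractable for $k$ plus the tree-depth $\td$, which answers a question of Knop et al. For this case we also give a direct algorithm with running time $2^{k\cdot\td}n^{\bO(1)}$.
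\end{abstract}

\section{Introduction}

In \CNC{} (CNC) we are given a graph $G$ and integers $k,x\ge 0$, and we look for at most $k$ vertices whose removal leaves at most $x$ pairs of vertices joined by a path. The problem is a standard model for attacking or immunizing a network~\cite{ACEP09}, and for $x=0$ it is \textsc{Vertex Cover}.

CNC has been shown to be hard under increasingly restrictive parameterizations. Hermelin, Kaspi, Komusiewicz, and Navon~\cite{HKKN16} proved W[1]-hardness for $k$ and, separately, for the treewidth $\tw$. Their second reduction also applies to the tree-depth $\td$. Agrawal, Lokshtanov, and Mouawad~\cite{ALM17} proved W[1]-hardness for $k+\tw$. The strongest result in this line is due to Knop, Melissinos, and Vasilakis~\cite{KMV26}: CNC is W[1]-hard for $k+\fes+\Delta+\pw$, the sum of the budget, the feedback edge set number, the maximum degree, and the pathwidth. They left the parameter $k+\td$ open.

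\subparagraph{Our Contribution.}
We find the strongest form of the theorem of Knop et al.\ over all graph parameters that are \emph{monotone}, meaning that they do not increase when passing to a topological minor. These include $\Delta$ and every minor-monotone parameter. The answer depends on one family of graphs. The \emph{combed wall} $W_{r,\ell}$ is obtained from the wall of height $r$ by subdividing each edge $\ell$ times and attaching a leaf to each subdivision vertex.

\begin{theorem}\label{thm:main}
Let $p$ be a monotone graph parameter.
\begin{enumerate}[label=(\alph*)]
\item If $\sup_\ell p(W_{r,\ell})<\infty$ for every $r$, then \CNC{} is W[1]-hard parameterized by $k+\fes+\Delta+\pw+p$, even on planar graphs of maximum degree three.
\item Otherwise, \CNC{} is fixed-parameter tractable (FPT) parameterized by $k+p$, by $\fes+p$, and by $\Delta+p$.
\end{enumerate}
\end{theorem}

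Taking $p=0$ in (a) gives the theorem of~\cite{KMV26}, now on planar graphs and with $\Delta=3$. Part (b) says that (a) cannot be extended to any other monotone parameter unless $\mathrm{FPT}=\mathrm{W[1]}$. It also says that, once the hardness disappears, any single one of $k$, $\fes$, and $\Delta$ suffices for tractability. Pathwidth cannot join this list, because $p=\td$ falls under (b) and CNC is W[1]-hard for $\td$. Other parameters under (b) are the length of a longest cycle and the vertex deletion distance to a disjoint union of paths. In contrast, the distance to a disjoint union of caterpillars falls under (a).

Part (a) comes from a new reduction (Theorem~\ref{thm:hard}). Most of our work goes into part (b). Let $\lc$ be the largest number of internally disjoint paths between two vertices of $G$, so that $\lc\le\min\{\Delta,\fes+1\}$. Theorems~\ref{thm:k} and~\ref{thm:lc} solve CNC on $W_{r,\ell}$-minor-free graphs in time
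\[
f(r,\ell,\min\{k,\lc\})\cdot n^{r^{\bO(1)}}.
\]
The point is that the exponent does not depend on $\ell$. These graphs can have treewidth growing with $\ell$, so the known $n^{\bO(\tw)}$ algorithm~\cite{ADG13} does not give such a bound. Finally, Theorem~\ref{thm:td} gives a much simpler algorithm for $k+\td$, with running time $2^{k\cdot \td}n^{\bO(1)}$.

\subparagraph{Related Work.}
CNC is FPT for the max-leaf number, the vertex integrity, and the modular-width~\cite{KMV26}. For the related problem \textsc{Unary Weighted Vertex Integrity}, Bodlaender, Hanaka, and Otachi~\cite{BHO26} proved completeness for XNLP and XALP under pathwidth and treewidth, respectively.

We use several earlier ideas. Encoding a number by the position at which a path is cut, and forcing equal component sizes by convexity, come from~\cite{HLVY24,KMV26}. Our passage from \textsc{Grid Tiling} to a planar flow problem with lists is similar to the reduction of Marx and Pilipczuk to \textsc{Exact Planar Arc Supply}~\cite{MP14}. Lemma~\ref{lem:tidy} extends the argument of Hanaka, Lampis, Vasilakis, and Yoshiwatari~\cite{HLVY24} that rotates a solution along a cycle, which~\cite{KMV26} applied to CNC. The algorithm for $\lc$ relies on Rambaud's theorem on excluding a rectangular grid~\cite{Ram25}. The description of parameters by families of obstructions is developed systematically in~\cite{PPT23}.

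\section{Preliminaries}

We follow~\cite{Die17} for graphs and~\cite{CFK15} for parameterized complexity. We write $[a,b]=\{a,\dots,b\}$, $[b]=[1,b]$, and $n=|V(G)|$. Components are identified with their vertex sets, and $\pairs(G)$ is the sum of $\binom{|K|}{2}$ over the components $K$ of $G$. For $C\subseteq V(G)$, the set $N(C)$ consists of the vertices outside $C$ that have a neighbor in $C$. A graph is \emph{subcubic} if $\Delta\le3$.

\begin{quote}
\CNC\\
\textbf{Instance:} A graph $G$ and integers $k,x\ge0$.\\
\textbf{Goal:} Decide whether some $S\subseteq V(G)$ has $|S|\le k$ and $\pairs(G-S)\le x$.
\end{quote}

The letter $f$ denotes a nondecreasing function that may change between occurrences. Since $p$ is arbitrary in Theorem~\ref{thm:main}, we do not require the dependence on the parameter, in algorithms or in reductions, to be computable. Our algorithms never evaluate $p$, and our reduction runs in polynomial time.

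A \emph{$u$--$v$ cut} is a set of vertices other than $u,v$ that meets every $u$--$v$ path of length at least two. By Menger's theorem, any two vertices have a cut of size at most $\lc(G)$.

An \emph{adhesion set} of a tree decomposition is the intersection of two adjacent bags. The \emph{torso} of a bag is the subgraph it induces, with the adhesion sets of its node turned into cliques.

For $r\ge2$, the \emph{wall} $W_r$ has vertex set $[r]\times[2r]$, all edges $(i,j)(i,j+1)$, and the edges $(i,j)(i+1,j)$ with $i+j$ even. Both $W_r$ and the combed wall $W_{r,\ell}$, where $\ell\ge1$, are planar and subcubic. We use the following known facts.

\begin{proposition}\label{prop:known}
\begin{enumerate}[label=(\roman*)]
\item A subcubic graph is a minor of $G$ if and only if it is a topological minor of $G$~\cite{Die17}.
\item Every planar graph $H$ is a minor of some wall, and every $H$-minor-free graph has treewidth $|V(H)|^{\bO(1)}$~\cite{RST94,CC16}.
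\item In time $f(w)n^{\bO(1)}$ one can find a tree decomposition of width at most $w$ if one exists~\cite{Bod96}. Given such a decomposition of a vertex-labeled graph and a monadic second-order (MSO) formula $\varphi(X)$, one can find a smallest vertex set satisfying $\varphi$, if there is one, in time $f(w,|\varphi|)n^{\bO(1)}$~\cite{ALS91}.
\item One can test in time $f(|V(H)|)n^{\bO(1)}$ whether $H$ is a minor of $G$~\cite{RS95}.
\end{enumerate}
\end{proposition}

\section{W[1]-hardness}

In this section we show that CNC is hard on topological minors of combed walls whose height is bounded in terms of $k$. We reduce from the following problem, which is W[1]-hard parameterized by $q$~\cite[Section~14.4]{CFK15}.

\begin{quote}
\textsc{Grid Tiling}\\
\textbf{Instance:} Integers $q,N\ge1$ in unary and sets $P_{i,j}\subseteq[0,N-1]^2$ for $i,j\in[q]$.\\
\textbf{Goal:} Decide whether there are $a_1,\dots,a_q,b_1,\dots,b_q$ with $(a_i,b_j)\in P_{i,j}$ for all $i,j$.
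\end{quote}

We begin with an outline. The instance is first rewritten as a planar circulation problem with a list of allowed values on each arc. Each vertex then becomes a large block that $k$ deletions can hardly damage, and each arc becomes a path with some pendant leaves. The budget is just enough to cut every such path once. It pays to cut at a vertex with a leaf, and these vertices encode the list. The blocks end up in components of equal size exactly when the chosen values form a circulation.

\begin{theorem}\label{thm:hard}
\CNC{} is W[1]-hard parameterized by $k+\fes+\pw+r$ on graphs that are topological minors of $W_{r,\ell}$ for some $\ell$. All such graphs are planar and subcubic.
\end{theorem}

\begin{proof}
Consider an instance of \textsc{Grid Tiling} and let $M=N^2$. We define a directed multigraph $F$ with a list $\Lambda_e\subseteq[0,M-1]$ on each arc $e$. Its vertices are $o$ and $u_{i,j},v_{i,j}$ for $i,j\in[q]$. Any $u_{i,j}$ or $v_{i,j}$ with an index outside $[q]$ stands for $o$. The arcs are
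\begin{itemize}
\item $u_{i,j}\to v_{i,j}$ for $i,j\in[q]$, with list $\{aN+b:(a,b)\in P_{i,j}\}$,
\item $v_{i,j}\to u_{i,j+1}$ for $i\in[q]$ and $j\in[0,q]$, with list $\{aN:a\in[0,N-1]\}$,
\item $v_{i,j}\to u_{i+1,j}$ for $i\in[0,q]$ and $j\in[q]$, with list $[0,N-1]$.
\end{itemize}
So $F$ has $h=2q^2+1$ vertices and $k=3q^2+2q$ arcs, and $k$ will be our budget. Note that $k\ge\max\{h,5\}$. The graph $F$ is planar: take the $q\times q$ grid with $o$ in its outer face, and split each grid vertex into one vertex for its left and upper arcs and one for its right and lower arcs.

A \emph{circulation} is a choice of $y_e\in\Lambda_e$ for all arcs such that inflow equals outflow at every vertex. A solution of \textsc{Grid Tiling} gives the circulation with values $a_iN+b_j$, $a_iN$, and $b_j$ on the three kinds of arcs. Conversely, since digits in base $N$ are unique, a circulation is constant on the arcs of the second kind in each row and on the arcs of the third kind in each column. It therefore gives a solution.

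\emph{Construction.} Let $c=k(k+1)$. A \emph{block} consists of $c\times c$ \emph{cells}, each a 4-cycle with a north, east, south, and west vertex. Horizontally consecutive cells are joined by an edge from east to west, and vertically consecutive cells by an edge from south to north. The top two rows are divided into $k$ \emph{docks} of $2\times(k+1)$ cells. A dock induces a connected subcubic graph without bridges, so it is 2-connected. Its \emph{anchor} is the north vertex of its top left cell.

Take a block for each vertex $z$ of $F$. Assign distinct docks of this block to the arcs at $z$, following their cyclic order in the embedding. For each arc, join the anchors of its two docks by an edge. The resulting graph $\Gamma$ is planar and subcubic and depends only on $q$.

Let $\lambda=2Mk$ and $T=(c^2+1)\lambda$. We obtain $G$ from $\Gamma$ as follows.
\begin{itemize}
\item Subdivide edges inside cells so that every cell has at least $\lambda$ vertices and the block of $z$ has exactly $T-2(M-1)\deg_F^+(z)$ vertices. This is possible because $2(M-1)\deg_F^+(z)\le\lambda$.
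\item On the edge of each arc $e$, insert $M$ consecutive \emph{units}, numbered $0,\dots,M-1$ from the head to the tail. Unit $y$ is one subdivision vertex with a pendant leaf if $y\in\Lambda_e$, and two subdivision vertices otherwise. The resulting path, including both anchors, is the \emph{spine} of $e$.
\end{itemize}
Every unit has two vertices, so $n=hT-2(M-1)k+2Mk=hT+2k$. We set $x=h\binom T2$. The construction takes polynomial time.

Suppose that for every arc $e$ we delete the spine vertex of some unit $y_e\in\Lambda_e$. This leaves $k$ isolated leaves and one component per block. The component of the block of $z$ has size
\begin{equation}\label{eq:size}
T+2\sum_{e\text{ enters }z}y_e-2\sum_{e\text{ leaves }z}y_e.
\end{equation}
Hence a circulation gives a solution of $(G,k,x)$.

\begin{lemma}\label{lem:back}
If $(G,k,x)$ is a Yes-instance, then $F$ has a circulation.
\end{lemma}

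\begin{proof}
Let $|S|\le k$ and $\pairs(G-S)\le x$. A row or column of a block is \emph{clean} if its cells avoid $S$. The \emph{core} of a block is the union of its clean rows and columns. It is connected and misses at most $k^2$ cells. So it has at least $K=(c^2-k^2)\lambda=(1-\varepsilon)T$ vertices, where $\varepsilon=(k^2+1)/(c^2+1)\le1/(4h)$. We have
\[
x-h\binom K2\le h\varepsilon T^2\le T^2/4<K^2.
\]
If two cores were in the same component of $G-S$, there would be at least $h\binom K2+K^2>x$ connected pairs. Thus the cores lie in distinct components.

The \emph{zone} of an arc is the union of its spine and its two docks. The $k$ zones are disjoint. Suppose that a zone contains at most one vertex of $S$, and none on its spine. Both docks then remain connected in $G-S$. Each of them spans a clean column and so meets a core, and the spine joins them. This is a contradiction. As $|S|\le k$, the set $S$ must consist of exactly one vertex from each spine.

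A block remains connected when anchors are deleted. So $G-S$ has one component per block, and its only other components are the leaves attached to $S$. Let $s_1,\dots,s_h$ be the sizes of the former. Then $\sum_i s_i\ge n-2k=hT$, with equality only if every vertex of $S$ has a leaf. Moreover,
\[
0\ge\sum_i\binom{s_i}2-x=\Bigl(T-\frac12\Bigr)\sum_i(s_i-T)+\frac12\sum_i(s_i-T)^2 .
\]
It follows that $s_i=T$ for all $i$. So every vertex of $S$ is the spine vertex of a unit $y_e\in\Lambda_e$, and by~\eqref{eq:size} these values form a circulation.
\end{proof}

It remains to bound the parameters. We have $\fes(G)=\fes(\Gamma)$, and $G-V(\Gamma)$ is a disjoint union of caterpillars, so $\pw(G)\le|V(\Gamma)|+1$. By Proposition~\ref{prop:known}, some wall $W_r$, with $r$ depending only on $q$, contains a subdivision of $\Gamma$. For $\ell=n$, the graph $W_{r,\ell}$ then contains a subdivision of $\Gamma$ in which each edge has at least $n$ subdivision vertices with private leaves. Deleting the unwanted leaves and suppressing the unwanted subdivision vertices gives $G$.
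\end{proof}

\section{Algorithms}

In this section we show that excluding a combed wall makes CNC tractable. Until Section~\ref{sec:td}, let $G$ be $W_{r,\ell}$-minor-free. Then $w=\tw(G)$ is at most $(r\ell)^{\bO(1)}$. Fix a linear order on $V(G)$, and set
\[
g=16r+1,\qquad L_0=\ell\cdot|E(W_r)|,\qquad L=L_0+3g.
\]

Both of our main algorithms guess how the solution behaves on a small set of vertices, and solve the remaining pieces separately. The pieces are not independent, since several of them may contribute vertices to the same component. We arrange that every cycle of such dependencies passes through a path with many pendant edges. Dependencies of large treewidth would then yield a combed wall. Hence the dependencies have treewidth $r^{\bO(1)}$, and dynamic programming can combine the pieces.

\subsection{Tidy Solutions}

A path $P$ \emph{has $m$ teeth} if there is a matching of $m$ edges, each joining an inner vertex of $P$ to a vertex outside $P$. The latter vertices are the teeth. A path is \emph{thin} if it is induced in $G$ and does not have $L$ teeth. Subpaths of thin paths are thin. A vertex is \emph{heavy} if its degree in $G$ is at least $L+2$, and \emph{light} otherwise. A thin path has fewer than $L$ heavy inner vertices, since otherwise we could choose $L$ teeth greedily.

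For $S\subseteq V(G)$, let $G_S$ be obtained from $G$ by deleting the heavy vertices of $S$. A vertex of $G_S$ is \emph{plain} if it is light and has degree at most two in $G_S$. It is \emph{loose} if it is plain, all its neighbors in $G_S$ are plain, and it is not the first vertex of its component of $G_S$ in the fixed order. We call $S$ \emph{tidy} if every cycle of $G$ that meets $S$ contains a vertex of $S$ that is not loose.

\begin{lemma}\label{lem:tidy}
Every Yes-instance has a tidy solution.
\end{lemma}

\begin{proof}
Choose a solution $S$ that contains as few loose vertices as possible. Suppose that a cycle $O$ meets $S$, but only in loose vertices. Then $O$ is a cycle of $G_S$. Orient $O$, and obtain $S'$ by moving every vertex of $S$ on $O$ to its successor. The old and the new positions are plain. So $G_{S'}=G_S$, and the same vertices are loose.

Each component of $O-S$ is a path that loses its first vertex and gains the vertex following its last one. Both vertices are plain, so their only edges in $G_S$ are edges of $O$. The path therefore keeps its size and all its other incident edges of $G_S$. Thus $G-S$ and $G-S'$ have the same component sizes, and $S'$ is a solution.

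By the choice of $S$, all the moved vertices are loose again. We can therefore repeat the move indefinitely, which shows that all vertices of $O$ are loose. Then $O$ is a component of $G_S$, and its first vertex is not loose. This is a contradiction.
\end{proof}

A \emph{center} of a path $P$ is a vertex outside $P$ with at least $L+2$ neighbors on $P$.

\begin{lemma}\label{lem:special}
For a thin path $P$, one can compute in polynomial time a set $\spec(P)\subseteq V(P)$ of size $\bO(L^2)$ with the following property. If $S$ contains all centers of $P$ and avoids $\spec(P)$, then every vertex of $S$ on $P$ is loose.
\end{lemma}

\begin{proof}
Mark the ends of $P$, its first vertex in the fixed order, its heavy inner vertices, and its inner vertices that have a neighbor outside $P$ that is not a center. A vertex outside $P$ that is not a center has at most $L+1$ neighbors on $P$. So there are fewer than $L(L+1)$ vertices of the last kind, as otherwise $P$ would have $L$ teeth. Let $\spec(P)$ consist of the marked vertices and their neighbors on $P$.

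Let $S$ be as in the statement. It contains no heavy vertex of $P$, so $P$ lies in $G_S$. The centers are heavy and belong to $S$, so they are not in $G_S$. Hence every unmarked vertex is light, and its only neighbors in $G_S$ are its two neighbors on $P$. It follows that every vertex of $P$ outside $\spec(P)$ is loose.
\end{proof}

\subsection{Frames}

We first define the subproblems. A \emph{task} consists of a set $C\subseteq V(G)$ and disjoint nonempty sets $A_1,\dots,A_d\subseteq N(C)$, called \emph{ports}. The other vertices of $N(C)$ are regarded as deleted. A \emph{split} of the task is a partition of $C$ into possibly empty sets $S',Q_1,\dots,Q_d,R_1,\dots,R_m$ such that no edge joins two of the sets $A_1\cup Q_1,\dots,A_d\cup Q_d,R_1,\dots,R_m$. Its \emph{profile} is
\[
\Bigl(|S'|,\ |Q_1|,\dots,|Q_d|,\ \sum_j\binom{|R_j|}2\Bigr).
\]
A \emph{table} for the task is any set of profiles of its splits.

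A task \emph{agrees} with $S\subseteq V(G)$ if its ports are exactly the nonempty intersections of $N(C)$ with the components of $G-S$. In that case $S$ defines a split: $S'=S\cap C$, the set $Q_i$ is the part of $C$ in the component containing $A_i$, and the $R_j$ are the components of $G-S$ inside $C$. We call its profile the \emph{true profile}.

The \emph{root task} has $C=V(G)$ and no ports. It agrees with every $S$, and each of its splits satisfies $\pairs(G-S')\le\sum_j\binom{|R_j|}2$. By Lemma~\ref{lem:tidy}, it therefore suffices to compute a table for the root task that contains the true profile of every tidy set of size at most $k$. We accept if the table contains a pair $(k',x')$ with $k'\le k$ and $x'\le x$.

A \emph{frame} of a task consists of sets $D\subseteq X\subseteq C$ and a partition of $(X\setminus D)\cup A_1\cup\dots\cup A_d$ into \emph{classes}. We require that each port is contained in a class, that distinct ports are in distinct classes, and that no edge joins two classes. A class containing no port is \emph{inner}. We use the following terms.
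\begin{itemize}
\item The \emph{pieces} are the components of $G[C\setminus X]$. Each piece $C'$ defines a \emph{subtask}, whose ports are the nonempty intersections of $N(C')$ with the classes.
\item The \emph{interaction graph} has the inner classes as vertices. Two of them are adjacent if some piece has neighbors in both.
\item The frame has \emph{width} at most $b$ if the task and all subtasks have at most $b$ ports and the interaction graph has treewidth at most $b$.
\item The frame \emph{agrees} with $S$ if the task does, $D=S\cap X$, and the classes are the nonempty intersections of $X\cup N(C)$ with the components of $G-S$. Then all subtasks agree with $S$.
\end{itemize}

\begin{lemma}\label{lem:combine}
Given a frame of width at most $b\ge1$ and a table for each subtask, one can compute a table for the task in time $f(b)n^{\bO(b)}$. If the frame agrees with $S$ and the given tables contain the true profiles, then so does the computed table.
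\end{lemma}

\begin{proof}
Choose one profile from each given table. The \emph{load} of a class $Z$ is $|Z\cap X|$ plus the sum of the chosen entries $|Q_i|$ over all ports of subtasks that are contained in $Z$. Form the vector whose entries are
\begin{itemize}
\item $|D|$ plus the sum of the first entries of the chosen profiles,
\item the loads of the classes containing $A_1,\dots,A_d$,
\item the sum of the last entries of the chosen profiles, plus $\binom{\mathrm{load}(Z)}2$ for each inner class $Z$.
\end{itemize}
We output the set of all vectors obtained in this way.

Each of them is a profile. Indeed, take splits with the chosen profiles, and for each class $Z$ unite $Z\cap X$ with the sets $Q_i$ counted in its load. An edge with an end in a piece is allowed because we started from a split of that subtask. Any other edge is allowed because no edge joins two classes.

Now suppose that the frame agrees with $S$ and the true profiles are chosen. Let $K$ be a component of $G-S$ that meets $C$. If $K$ avoids $X\cup N(C)$, it lies in one piece and is counted in the last entry for that piece. Otherwise $K$ corresponds to a class $Z$ and meets $N(C')$ for every piece $C'$ that it meets, so the load of $Z$ is $|K\cap C|$. We thus obtain the true profile.

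To compute the output, take a tree decomposition of the interaction graph of width at most $b$, and add the classes containing ports to all bags. The classes adjacent to a piece lie in a common bag, to which we assign the piece. Going bottom-up, we keep all attainable vectors that consist of the number of deletions so far, the number of pairs so far, and the partial loads of the classes in the bag. Pieces and children are incorporated by adding vectors. When an inner class is forgotten, we add the binomial coefficient of its load to the number of pairs. There are $n^{\bO(b)}$ vectors per node.
\end{proof}

Consider a frame that agrees with $S$. A \emph{hub} is a component of $G[X\setminus S]$ that is contained in an inner class. The frame is \emph{good for $S$} if two conditions hold. First, every piece is adjacent to at most $g$ hubs and at most $g$ classes. Second, whenever a piece $C'$ is adjacent to hubs $a,b$ in different classes, the triple $(a,C',b)$ is of one of the following types.
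\begin{description}
\item[Deep:] $G[C']$ contains a path from $N(a)$ to $N(b)$ that has $L_0$ teeth in $C'\cup S$.
\item[Slack:] $G$ contains a path from $a$ to $b$ on which every vertex of $S$ is loose and lies in $C'$.
\end{description}
The next lemma is the reason why our exponent depends only on $r$.

\begin{lemma}\label{lem:width}
There is an integer $\omega\ge g$, depending only on $r$ and bounded by $r^{\bO(1)}$, such that for every tidy $S$, every frame that is good for $S$ has an interaction graph of treewidth at most $\omega$.
\end{lemma}

\begin{proof}
Let $Z$ be an inner class. The component of $G-S$ containing $Z$ avoids $N(C)$, so it lies in $C$. Consider the bipartite graph whose nodes are the hubs in $Z$ and the pieces adjacent to them, with edges for adjacency. It is connected, because a path of $G-S$ between two of these hubs alternates between such hubs and pieces. Let $T_Z$ be a spanning tree of this graph, and let $J=\bigcup_Z T_Z$.

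Take a tree decomposition of $J$. Replace each hub by its class and each piece by its at most $g$ adjacent inner classes. A class $Z$ then appears exactly in the bags that met the connected graph $T_Z$. So we obtain a tree decomposition of the interaction graph, of width less than $g(\tw(J)+1)$. It remains to bound $\tw(J)$.

\begin{claim}\label{cl:cycle}
Every cycle of $J$ has three consecutive nodes that form a deep triple.
\end{claim}

\begin{proof}
A cycle is not contained in a single tree $T_Z$. So it has consecutive nodes $a,C',b$ where $a$ and $b$ are hubs in different classes. Suppose that all such triples on the cycle are slack. Take the corresponding paths of $G$, and join them into a closed walk by paths inside components of $G-S$. All vertices of $S$ on this walk are loose.

The path for $(a,C',b)$ has an inner vertex $v\in S\cap C'$, since $a$ and $b$ lie in different components of $G-S$. The other triples involve other pieces, so the walk visits $v$ exactly once, entering and leaving along different edges. Hence the walk contains a cycle through $v$. This contradicts the tidiness of $S$.
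\end{proof}

Let $W'$ be obtained from $W_r$ by replacing each edge $uv$ with a path $u\,p_1p_2p_3\,v$, a triangle $x_1x_2x_3$, and the three edges $p_ix_i$. The graph $W'$ is planar and subcubic and has $\bO(r^2)$ vertices. By Proposition~\ref{prop:known}, it suffices to show that $J$ contains no subdivision of $W'$.

Suppose that it does, and consider an edge $e=uv$ of $W_r$. By Claim~\ref{cl:cycle}, its subdivided triangle contains a deep triple $(a,C_e,b)$. Choose $i<j$ such that the nodes representing $x_i$ and $x_j$ both differ from $C_e$. One of the two paths between them on the subdivided triangle contains the whole triple. Extend it to $u$ through $p_i$ and to $v$ through $p_j$. This gives a subdivision of $W_r$ in $J$ in which the path of each edge $e$ contains a deep triple with middle node $C_e$.

The nodes of $J$ are disjoint connected sets of $G$. Replace each $C_e$ by the path $P_e$ given by the definition of a deep triple. Each $P_e$ has $L_0=\ell|E(W_r)|$ teeth, so we can greedily choose $\ell$ teeth for every $e$, all distinct. A tooth of $P_e$ lies in $C_e\setminus V(P_e)$ or in $S\cap N(C_e)$. In both cases it belongs to no hub and to no other piece. We obtain $W_{r,\ell}$ as a minor of $G$, a contradiction.
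\end{proof}

In the next two subsections we only consider tasks with at most $\omega$ ports, and we discard all frames of width more than $\omega$. By Lemma~\ref{lem:width}, a frame that is good for a tidy set is never discarded.

\subsection{Deletion Budget}

Here we use the bound on $|S|$ to find a good frame by branching. The first step is to make every piece adjacent to at most two classes, for which we need the following lemma.

\begin{lemma}\label{lem:helly}
Let $H$ be a connected graph with a tree decomposition, and let $N_1,N_2,N_3\subseteq V(H)$ be nonempty. There is a bag $B$ such that, for every component $K$ of $H-B$, the graph $H-K$ contains a path from $N_i$ to $N_j$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Call a nonempty connected set $K$ \emph{blocking} if $H-K$ contains no such path. Suppose that $K$ and $K'$ are disjoint blocking sets, and let $Q$ be the component of $H-K$ containing $K'$. Then $Q$ meets at most one of the sets $N_i$. The graph $H-Q$ is connected, contains the other two sets, and avoids $K'$, a contradiction. So any two blocking sets intersect. By the Helly property of subtrees, some bag meets all of them.
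\end{proof}

\begin{lemma}\label{lem:branch}
Given a task and a set $B_0\subseteq C$ with $|B_0|\le w+1$, one can compute in time $f(r,\ell,k)n^{\bO(1)}$ a list of at most $f(r,\ell,k)$ frames with $X\supseteq B_0$ that has the following property. If the task agrees with a set $S$ of size at most $k$, then some frame in the list is good for $S$.
\end{lemma}

\begin{proof}
We describe a procedure that makes guesses about $S$, and we list its results over all guesses. It starts with $X=B_0$, enlarges $X$ step by step, and always guesses $D=S\cap X$. A \emph{cluster} is a component of the graph obtained from $G[(X\setminus D)\cup A_1\cup\dots\cup A_d]$ by turning each port into a clique. With correct guesses, each cluster lies in one component of $G-S$, and every neighbor of a piece lies in a cluster or in $S$. We repeat the following rules.

\emph{Rule 1.} Suppose that some piece $C'$ is adjacent to three clusters. Let $N_1,N_2,N_3$ be their neighborhoods in $C'$. Apply Lemma~\ref{lem:helly} to $G[C']$ to find a set $B$ with $|B|\le w+1$, and guess which case holds.
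\begin{enumerate}[label=(\alph*)]
\item The set $S$ meets $B$, or it meets two components of $G[C'\setminus B]$. We add $B$ to $X$.
\item The set $S\cap C'$ is empty or lies in one component of $G[C'\setminus B]$. Take a path from $N_1$ to $N_2$ in $G[C']$. It meets at most $w+2$ components $K$ of $G[C'\setminus B]$. For each of them, take the path avoiding $K$ given by Lemma~\ref{lem:helly}. One of these at most $w+3$ paths avoids $S$. We guess it and add it to $X$.
\end{enumerate}

\emph{Rule 2.} Suppose that Rule~1 does not apply. Consider every pair of clusters $a,b$ such that at most $k$ pieces are adjacent to both. For each such piece $C'$, compute a shortest path $P$ from $N(a)$ to $N(b)$ in $G[C']$. Let $Y$ be the union of the sets $\spec(P)$ over those paths that are thin. If $S$ meets $Y$, we guess a vertex of $S\cap Y$ and add it to $X$. Otherwise we guess how the clusters are grouped into classes, output the result if it is a frame, and stop.

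We bound the number of steps for correct guesses. Let $\Phi$ be $2|S\cap X|$ plus the number of pieces that meet $S$. Then $\Phi\le2k$, and $\Phi$ never decreases. It increases in Rule~1(a) and in every application of Rule~2 except the last. Only Rule~1(a) creates clusters, so at most $c_0=\omega+(2k+1)(w+1)$ clusters are ever created. Rule~1(b) decreases the number of clusters, so it is applied at most $c_0$ times. We abandon any branch that exceeds these bounds. Each step has at most $f(r,\ell,k)$ options, which gives the claimed size and running time.

Consider the frame obtained from correct guesses. It agrees with $S$, every hub is a cluster, and every piece is adjacent to at most two clusters. Let a piece $C'$ be adjacent to hubs $a,b$ in different classes. Every piece adjacent to both $a$ and $b$ meets $S$. So there are at most $k$ such pieces, and the last application of Rule~2 computed a path $P$ for $a$, $b$, and $C'$.

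As $P$ is shortest, it is induced and its inner vertices have no neighbors in $a\cup b$. All their neighbors thus lie in $C'\cup S$. If $P$ is not thin, the triple $(a,C',b)$ is therefore deep. Suppose that $P$ is thin. A center of $P$ is adjacent to an inner vertex, so it lies in $C'\cup S$. It cannot lie in $C'$, as its four or more neighbors on $P$ would give a shortcut. So $S$ contains all centers of $P$ and avoids $\spec(P)$. By Lemma~\ref{lem:special}, extending $P$ by an edge at each end shows that the triple is slack.
\end{proof}

\begin{theorem}\label{thm:k}
Given $r$ and $\ell$, \CNC{} can be decided on $W_{r,\ell}$-minor-free graphs in time $f(r,\ell,k)\cdot n^{r^{\bO(1)}}$.
\end{theorem}

\begin{proof}
We give a recursive procedure whose input is a task, an integer $j\le k$, and a set $U\subseteq C$. It returns a table for the task. This table will contain the true profile of every tidy set $S$ such that the task agrees with $S$, $|S|\le k$, $S\cap C\subseteq U$, and $|S\cap C|\le j$. The initial call is on the root task, with $j=k$ and $U=V(G)$.

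Suppose that $j=0$ or $U=\emptyset$. Let $S'=\emptyset$, let $Q_i$ be the union of the components of $G[C]$ adjacent to $A_i$, and let the other components be the sets $R_1,\dots,R_m$. We return the profile if this is a split, and the empty table otherwise.

In the remaining case, use a tree decomposition to find $B_0\subseteq C$ with $|B_0|\le w+1$ such that every component of $G[C\setminus B_0]$ contains at most $|U|/2$ vertices of $U$~\cite[Section~7.6]{CFK15}. We return the union of the following tables.
\begin{enumerate}[label=(\roman*)]
\item For each component $K$ of $G[C\setminus B_0]$, the result of the call on the same task with $j$ and $U\cap K$.
\item For each frame from Lemma~\ref{lem:branch}, the result of Lemma~\ref{lem:combine}. Here the table of a piece $C'$ is obtained by a call on its subtask with $j-1$ and $U\cap C'$.
\end{enumerate}
Let $S$ be as above. If $S\cap C$ lies in one component of $G[C\setminus B_0]$, its true profile is found in (i). Otherwise every piece of a frame with $X\supseteq B_0$ contains at most $j-1$ vertices of $S$. The true profile is then found in (ii), using a frame that is good for $S$.

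For the running time, let $F=f(r,\ell,k)\ge1$ bound the number of frames per call. Fix a vertex $v$, and consider the calls with $v\in U$. They form a subtree of the recursion tree. In this subtree, each call has at most one child of kind (i) and at most $F$ children of kind (ii). Each branch has at most $\log_2n$ steps of kind (i) and at most $k$ steps of kind (ii). So there are at most
\[
(k+1)F^k(1+\log_2n)^{k+1}\le f(r,\ell,k)\cdot n
\]
such calls. Calls with $U=\emptyset$ are leaves and can be charged to their parents. Apart from the recursion, each call takes time $f(r,\ell,k)n^{\bO(\omega)}$.
\end{proof}

\subsection{Local Connectivity}

We now let $k$ be arbitrary and use the parameter $\lc$ instead. We need two structural facts. The first is that there are few thin paths.

\begin{lemma}\label{lem:few}
Any two vertices of $G$ are joined by at most $f(L,\lc)$ thin paths.
\end{lemma}

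\begin{proof}
A \emph{$(z,b)$-segment} is a thin path starting at $z$ whose last vertex, and no other, is heavy or equal to $b$. Arrange the $(z,b)$-segments in the tree of their prefixes. Its inner nodes end in light vertices, so they have at most $L+1$ children. Suppose that another segment departs from a segment $Q$ at an inner vertex $v$ of $Q$ and continues to $u$. As both paths are induced, $u$ is not on $Q$, and $v$ is the first neighbor of $u$ along $Q$. Different vertices $v$ thus give different teeth of $Q$. Counting the root, at most $L$ nodes on the branch of $Q$ have more than one child. So there are at most $\sigma=(L+1)^L$ segments.

Let $\nu_i$ be the maximum, over all $a\ne b$, of the number of thin $a$--$b$ paths with fewer than $i$ heavy inner vertices. Then $\nu_0=0$, and we need to bound $\nu_L$. Fix an $a$--$b$ cut of size at most $\lc$. A thin $a$--$b$ path of length at least two passes through a vertex $z$ of this cut. It consists of a $(z,a)$-segment, a $(z,b)$-segment, and two remaining subpaths. Each remaining subpath is a single vertex or starts at a heavy inner vertex of the whole path. In the latter case it has fewer heavy inner vertices than the whole path. Hence $\nu_i\le1+\lc\cdot\sigma^2(\nu_{i-1}+1)^2$.
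\end{proof}

The second fact is that $G$ can be cut into parts whose number of neighbors depends only on $r$. We derive it from a theorem of Rambaud. The \emph{$s$-treedepth} $\td_s$ is the largest graph parameter with the following three properties. It is $0$ on the null graph, it satisfies $\td_s(H)\le1+\td_s(H-v)$ for all $v\in V(H)$, and it satisfies $\td_s(H)\le\max\{\td_s(H_1),\td_s(H_2)\}$ whenever $H$ is a clique-sum of $H_1$ and $H_2$ along fewer than $s$ vertices. Edges of the clique may be removed in the sum.

\begin{theorem}[{Rambaud~\cite[Corollary~2]{Ram25}}]\label{thm:rambaud}
Every graph that does not contain the $t\times m$ grid as a minor has $(2t-1)$-treedepth at most $f(t,m)$.
\end{theorem}

\begin{lemma}\label{lem:closure}
Every $A\subseteq V(G)$ is contained in a set $X$ of size at most $f(r,\ell,\lc,|A|)$ such that every component of $G-X$ has at most $g$ neighbors.
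\end{lemma}

\begin{proof}
We first embed $W_{r,\ell}$ in a grid with $4r+1$ rows. Place the vertex $(i,j)$ of $W_r$ in row $4i$ and column $(2j+i)(\ell+1)$. Route horizontal edges along their rows. Route each vertical edge two steps down, $\ell+1$ steps right, and two steps down. Every route contains $\ell$ vertices in an even row whose columns are not multiples of $\ell+1$. The vertices directly below them are unused and serve as leaves. So $G$ excludes this grid as a minor. For $s=8r+1$, Theorem~\ref{thm:rambaud} gives $\td_s(G)\le f(r,\ell)$. Note that $g=2s-1$.

Let $\mathcal T_0$ contain only the null graph. Let $\mathcal T_h$ contain the graphs with a tree decomposition in which all adhesion sets have size less than $s$, and every torso belongs to $\mathcal T_{h-1}$ after deleting at most one vertex. These classes are nested and closed under subgraphs and disjoint unions. The least $h$ with $H\in\mathcal T_h$ has the three properties that define $\td_s$. For the second, use a single bag. For the third, link two bags that contain the clique. Hence $G\in\mathcal T_h$ for some $h\le f(r,\ell)$, and it suffices to prove the following statement for all graphs $H$:
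\begin{quote}
If $H-A\in\mathcal T_h$, then there is $X\supseteq A$, of size bounded by a function of $s$, $h$, $\lc(H)$, and $|A|$, such that every component of $H-X$ has at most $2s-1$ neighbors.
\end{quote}
We use induction on $h$. For $h=0$, take $X=A$.

For $h\ge1$, take a rooted tree decomposition witnessing $H-A\in\mathcal T_h$. For each pair of vertices of $A$, choose a cut in $H$ of size at most $\lc(H)$. Mark the root and, for each vertex outside $A$ in one of these cuts, a node whose bag contains it. Then close the set of marked nodes under lowest common ancestors. At most $\mu=2(\lc(H)|A|^2+1)$ nodes are marked, and each component of the forest of unmarked nodes is adjacent to at most two marked nodes. Let $B$ be the union of the marked bags.

Call the components of $H-(A\cup B)$ \emph{outer}. An outer component $K$ has at most one neighbor in $A$, because it avoids all the chosen cuts. Its neighbors in $B$ lie in at most two adhesion sets. So $|N(K)|\le2s-1$. Let $H'$ be obtained from $H[A\cup B]$ by turning $N(K)$ into a clique for every outer $K$.

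We claim that $\lc(H')\le(2s-1)\lc(H)+1$. Let $u,v\in V(H')$ be distinct, and let $Q$ be a smallest $u$--$v$ cut in $H$. Replace each vertex of $Q$ that lies in an outer component $K$ by $N(K)\setminus\{u,v\}$. Suppose that a $u$--$v$ path of length at least two in $H'$ avoids the new set. Each of its edges has an end other than $u$ and $v$. So each edge is an edge of $H$ or comes from an outer component that avoids $Q$. This gives a $u$--$v$ walk in $H-Q$ that does not use the edge $uv$, a contradiction. The new set is thus a $u$--$v$ cut in $H'$, and the claim follows.

Let $A'$ consist of $A$, the vertex deleted from each marked torso, and, for each ordered pair of distinct marked nodes, the adhesion set of the first edge on the path between them. Then $|A'|\le|A|+\mu+s\mu^2$. Let $u,v\in B\setminus A'$ be equal or adjacent in $H'$. They are joined by a path in $H-A$ with no inner vertex in $B$. This path avoids $A'$, so $u$ and $v$ cannot occur in the bags of two different marked nodes. They therefore lie in one and the same marked bag. If they are distinct, the path also shows that they are adjacent in its torso. Thus $H'-A'$ is a subgraph of a disjoint union of graphs in $\mathcal T_{h-1}$, and $H'-A'\in\mathcal T_{h-1}$.

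Let $X$ be given by the induction hypothesis for $H'$ and $A'$, and let $R$ be a component of $H-X$. If $R$ avoids $V(H')$, it is an outer component. Otherwise $R\cap V(H')$ is connected in $H'-X$, and every vertex of $N_H(R)$ is adjacent to it in $H'$. In both cases $|N_H(R)|\le2s-1$.
\end{proof}

\begin{theorem}\label{thm:lc}
Given $r$ and $\ell$, \CNC{} can be decided on $W_{r,\ell}$-minor-free graphs in time $f(r,\ell,\lc)\cdot n^{r^{\bO(1)}}$.
\end{theorem}

\begin{proof}
In this proof, \emph{bounded} means at most $f(r,\ell,\lc)$. A \emph{region} is a nonempty connected set $R$ with $|N(R)|\le g$. It is determined by $N(R)$ and one of its vertices, so we can list all regions in time $n^{\bO(g)}$. Let $\cand(R)$ be the set of vertices of $R$ that belong to $\spec(P)$ for some thin path $P$ between two distinct vertices of $N(R)$. By Lemmas~\ref{lem:special} and~\ref{lem:few}, this set has bounded size. Being the vertex set of a thin path with given ends is an MSO property, so we can find these paths one at a time by Proposition~\ref{prop:known}(iii).

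A set $C$ is \emph{admissible} if $C=V(G)$, or if $C$ is a component of $G[R\setminus D_R]$ for a region $R$ and a set $D_R\subseteq\cand(R)$. Then $N(C)$ has bounded size. So there are at most $f(r,\ell,\lc)n^{\bO(g)}$ tasks on admissible sets. We process them in order of increasing $|C|$. For each, we compute a table that contains the true profile of every tidy set with which the task agrees.

Given such a task, pick $v\in C$. Let $X^*$ be a smallest set containing $N(C)\cup\{v\}$ such that every component of $G-X^*$ has at most $g$ neighbors. It has bounded size by Lemma~\ref{lem:closure}, and we can find it by Proposition~\ref{prop:known}(iii). The components $R$ of $G[C\setminus X^*]$ are regions. At most $\lc\cdot|X^*|^2$ of them have two or more neighbors, and the others have $\cand(R)=\emptyset$. We list all frames with
\[
X=(X^*\cap C)\cup\bigcup_R D_R,\qquad\text{where } D_R\subseteq\cand(R)\text{ for each }R.
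\]
Their number is bounded, and their pieces are admissible and smaller than $C$. We apply Lemma~\ref{lem:combine} to those of width at most $\omega$ and take the union of the results. The running time is as claimed.

Suppose that the task agrees with a tidy set $S$. Consider the frame that agrees with $S$ and has $D_R=S\cap\cand(R)$ for all $R$. It remains to show that this frame is good for $S$.

Let $C'\subseteq R$ be a piece, and let $Y=N(C')\setminus S$. Then $Y\subseteq N(R)$, so $C'$ is adjacent to at most $g$ hubs and at most $g$ classes. Let $a,b$ be hubs adjacent to $C'$ in different classes, and suppose that $(a,C',b)$ is not deep. Choose $y_a\in a\cap Y$ and $y_b\in b\cap Y$. Let $P$ be a shortest path in $G[C']$ from a neighbor of $y_a$ to a neighbor of $y_b$. Let $P'$ be a shortest $y_a$--$y_b$ path in $G[V(P)\cup Y]$. Both paths are induced, and $P'-Y$ consists of at most $g$ subpaths of $P$.

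We check that $P'$ is thin. Consider a matching that gives teeth of $P'$. At most $g$ of its edges meet $Y$, and at most $2g$ meet an end of one of the above subpaths. Each remaining edge starts at an inner vertex of $P$ whose two neighbors on $P$ are also on $P'$. Its other end is therefore outside $V(P)\cup Y$, and so it is a tooth of $P$ in $C'\cup S$. There are fewer than $L_0$ such edges, because the triple is not deep. Hence the matching has fewer than $L$ edges.

Next, suppose that $P'$ has a center $z\notin S$. Then $z$ has at least $L+2-g\ge4$ neighbors on $P$, so $z\in C'\cup Y$. If $z\in V(P)\cup Y$, it gives a shortcut for $P'$. Otherwise it gives a shortcut for $P$. Both are impossible, so $S$ contains all centers of $P'$.

Finally, every vertex of $S$ on $P'$ lies in $C'$. Such a vertex is not in $\spec(P')$, since otherwise it would belong to $S\cap\cand(R)=D_R$, which is disjoint from $C'$. By Lemma~\ref{lem:special}, the path $P'$ shows that $(a,C',b)$ is slack.
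\end{proof}

\subsection{Tree-depth}\label{sec:td}

Theorem~\ref{thm:k} already shows that CNC is FPT for $k+\td$. Here we obtain an explicit running time, using only Lemma~\ref{lem:combine}, which holds for all graphs.

\begin{theorem}\label{thm:td}
\CNC{} can be decided in time $(\pi+1)^kn^{\bO(1)}\le2^{k\cdot\td}n^{\bO(1)}$, where $\pi$ is the largest number of vertices on a path of $G$.
\end{theorem}

\begin{proof}
The inequality is the standard bound $\pi<2^{\td}$. A recursive call receives a task with $C$ connected and at most one port, a budget $j$, and a vertex $v\in C$. If there is a port, $v$ is adjacent to it. The call returns a table containing the true profile of every $S$ such that the task agrees with $S$ and $|S\cap C|\le j$. We make one call with $j=k$ for each component of $G$, and combine the results using the frame of the root task with $X=\emptyset$.

A call uses two frames with $X=\{v\}$.
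\begin{itemize}
\item \emph{Delete}, allowed if $j\ge1$. Here $D=\{v\}$, and the port, if any, is the only class. We recurse on each subtask with budget $j-1$ and any permitted vertex.
\item \emph{Keep}. Here $D=\emptyset$, and the only class consists of $v$ and the port, if any. We recurse on each subtask with budget $j$ and a neighbor of $v$. Every piece contains one, since $C$ is connected.
\end{itemize}
Both frames have width at most one. As $v$ is adjacent to the port whenever there is one, one of the two frames agrees with $S$. So Lemma~\ref{lem:combine} gives the required table with polynomial work.

A call whose set $C$ contains a fixed vertex is determined by the sequence of Delete and Keep steps leading to it. This sequence has at most $k$ Delete steps. The vertices of consecutive Keep steps form a path, so at most $\pi$ Keep steps are consecutive. Hence there are at most $n(k+1)(\pi+1)^{k+1}$ calls.
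\end{proof}

\section{The Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), a topological minor $G$ of $W_{r,\ell}$ has $p(G)\le\sup_{\ell'}p(W_{r,\ell'})$, which is a finite function of $r$. So Theorem~\ref{thm:hard} gives the claim.

In case (b), fix $r$ such that $p(W_{r,\ell})$ is unbounded in $\ell$. Given $G$, test for $\ell=1,2,\dots$ whether $W_{r,\ell}$ is a minor of $G$, and stop at the first negative answer. If $W_{r,\ell}$ is a minor of $G$, then it is a topological minor, and so $p(W_{r,\ell})\le p(G)$. The final value of $\ell$ is therefore bounded by a function of $p(G)$. As $r$ is a constant, Theorem~\ref{thm:k} gives an FPT algorithm for $k+p$, and Theorem~\ref{thm:lc} gives one for $\lc+p$. The claims for $\fes+p$ and $\Delta+p$ follow from $\lc\le\min\{\Delta,\fes+1\}$.
\end{proof}

\section{Conclusion}

We have classified \CNC{} under every monotone parameter combined with at least one of $k$, $\fes$, and $\Delta$. In all these cases combed walls are the only obstacle to fixed-parameter tractability. We do not obtain a classification for a monotone parameter on its own, unless it bounds $\lc$. Such a classification needs further obstructions, because CNC is W[1]-hard for tree-depth, and it has to separate tree-depth from vertex integrity. The exponent in Theorems~\ref{thm:k} and~\ref{thm:lc} must grow with $r$ unless $\mathrm{FPT}=\mathrm{W[1]}$, by Theorem~\ref{thm:hard}, and we leave its optimal growth open. Finally, our results do not cover dense parameters such as the cluster vertex deletion number, about which Knop et al.~\cite{KMV26} also ask.

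\begin{thebibliography}{99}
\bibitem{ADG13} B.~Addis, M.~Di Summa, and A.~Grosso. Identifying critical nodes in undirected graphs: Complexity results and polynomial algorithms for the case of bounded treewidth. \emph{Discrete Applied Mathematics} 161, 2013.
\bibitem{ALM17} A.~Agrawal, D.~Lokshtanov, and A.~E.~Mouawad. Critical Node Cut parameterized by treewidth and solution size is W[1]-hard. In \emph{WG}, 2017.
\bibitem{ALS91} S.~Arnborg, J.~Lagergren, and D.~Seese. Easy problems for tree-decomposable graphs. \emph{Journal of Algorithms} 12, 1991.
\bibitem{ACEP09} A.~Arulselvan, C.~W.~Commander, L.~Elefteriadou, and P.~M.~Pardalos. Detecting critical nodes in sparse graphs. \emph{Computers \& Operations Research} 36, 2009.
\bibitem{Bod96} H.~L.~Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM Journal on Computing} 25, 1996.
\bibitem{BHO26} H.~L.~Bodlaender, T.~Hanaka, and Y.~Otachi. Hardness proofs for XNLP and XALP using Generalized Unary Bin Packing. arXiv:2612.16622, 2026.
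\bibitem{CC16} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{Journal of the ACM} 63, 2016.
\bibitem{CFK15} M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{Die17} R.~Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.
\bibitem{HLVY24} T.~Hanaka, M.~Lampis, M.~Vasilakis, and K.~Yoshiwatari. Parameterized vertex integrity revisited. In \emph{MFCS}, 2024. arXiv:2402.09971.
\bibitem{HKKN16} D.~Hermelin, M.~Kaspi, C.~Komusiewicz, and B.~Navon. Parameterized complexity of critical node cuts. \emph{Theoretical Computer Science} 651, 2016.
\bibitem{KMV26} D.~Knop, N.~Melissinos, and M.~Vasilakis. Parameterized Critical Node Cut revisited. In \emph{SWAT}, LIPIcs 370, article 25, 2026. arXiv:2506.23363.
\bibitem{MP14} D.~Marx and M.~Pilipczuk. Everything you always wanted to know about the parameterized complexity of Subgraph Isomorphism (but were afraid to ask). In \emph{STACS}, 2014. arXiv:1307.2187.
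\bibitem{PPT23} C.~Paul, E.~Protopapas, and D.~M.~Thilikos. Graph parameters, universal obstructions, and WQO. arXiv:2304.03688, 2023.
\bibitem{Ram25} C.~Rambaud. Excluding a rectangular grid. arXiv:2501.11617, 2025.
\bibitem{RS95} N.~Robertson and P.~D.~Seymour. Graph minors XIII. The disjoint paths problem. \emph{Journal of Combinatorial Theory, Series B} 63, 1995.
\bibitem{RST94} N.~Robertson, P.~D.~Seymour, and R.~Thomas. Quickly excluding a planar graph. \emph{Journal of Combinatorial Theory, Series B} 62, 1994.
\end{thebibliography}

\end{document}
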